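# Which primary decompositions come from residue currents?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Wulcan showed that the residue current of a free resolution with smooth Hermitian metrics splits into parts whose annihilators form a minimal primary decomposition. We extend their theorem to a class of metrics with analytic singularities and prove the converse: every minimal primary decomposition arises in this way. The current can also be made to satisfy a Poincaré–Lelong formula for each component, embedded or not. For smooth metrics we prove a Crofton formula and use it to compute the intersection of the annihilators over all metrics. This gives a canonical primary decomposition with a closed determinantal formula. It follows that smooth metrics produce every minimal primary decomposition only when there are no embedded primes.

## 1. Introduction

Let $\mathcal O=\mathcal O_{\mathbb C^n,0}$, let $M\ne0$ be a finitely generated $\mathcal O$-module, and let
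$$0\to E_N\xrightarrow{f_N}\cdots\xrightarrow{f_2}E_1\xrightarrow{f_1}E_0\to M\to0,\qquad E_k=\mathcal O^{r_k},$$
be a free resolution. We also regard $E_k$ as a trivial bundle over a small neighbourhood $X$ of $0$. By a primary decomposition of $M$ we mean one of $0\subset M$, or equivalently of $J=\operatorname{im}f_1\subset E_0$. Annihilators of currents are taken in $M$.

### Previous results

Given smooth Hermitian metrics on the $E_k$, Andersson and Wulcan [AW1] constructed a residue current $R$ that detects membership in $J$. The main theorem of [AW2] says that $R=\sum_{\mathfrak p\in\operatorname{Ass}M}R^{\mathfrak p}$, where $R^{\mathfrak p}$ has support and the standard extension property (SEP) on $V(\mathfrak p)$. It also says that the modules $\operatorname{ann}R^{\mathfrak p}$ form a minimal primary decomposition. An example there shows that the embedded components depend on the metrics. The theorem does not say which components occur.

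The closest later results that I know are the following.

- Wulcan [W] computed the currents of cellular resolutions of generic monomial ideals and related them to irreducible decompositions.
- Lärkäng [L] compared the currents of different resolutions up to an exact term. This does not determine the annihilators of the embedded parts.
- Lärkäng and Wulcan [LW1, LW2] proved Poincaré–Lelong formulas for the *minimal* primes. In [LW1] they ask whether the full currents carry further algebraic information.

### New results

Call an analytic germ *$k$-small* if it has codimension at least $k$ and each of its components of codimension $k$ is $V(\mathfrak p)$ for some $\mathfrak p\in\operatorname{Ass}M$.

We consider metrics $|e|=|A_ke|$ on $E_k$, where $A_k$ is a holomorphic map to a bundle with a smooth Hermitian metric. They are **admissible** if, for each $k\ge0$, the set $\Sigma_k$ where $A_k$ is not injective is $(k+1)$-small. Smooth metrics are admissible. The construction of $R=\sum R_k$, with $R_k$ a $\operatorname{Hom}(E_0,E_k)$-valued $(0,k)$-current, extends to admissible metrics (§3).

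**Theorem A.**

1. *For any free resolution with admissible metrics there is a unique decomposition $R=\sum_{\mathfrak p\in\operatorname{Ass}M}R^{\mathfrak p}$ in which $R^{\mathfrak p}$ has support and the SEP on $V(\mathfrak p)$. The modules $\operatorname{ann}R^{\mathfrak p}$ form a minimal primary decomposition.*

2. *Conversely, let $0=\bigcap Q_{\mathfrak p}$ be any minimal primary decomposition of $M$. There is a free resolution with admissible metrics such that*
$$\operatorname{ann}R^{\mathfrak p}=Q_{\mathfrak p}\quad\text{for all }\mathfrak p\in\operatorname{Ass}M,\tag{1}$$
*and, whenever $q=\operatorname{codim}\mathfrak p>0$,*
$$\frac{\pm1}{(2\pi i)^q\,q!}\operatorname{tr}\big(df_1\wedge\cdots\wedge df_q\wedge R_q^{\mathfrak p}\big)=\operatorname{length}(M/Q_{\mathfrak p})_{\mathfrak p}\;[V(\mathfrak p)].\tag{2}$$
*The sign depends only on $q$.*

3. *If $M=\mathcal O^r/J$ is a torsion module, for instance if $J$ is a nonzero ideal, then (1) can be achieved with $E_0=\mathcal O^r$ and $\operatorname{im}f_1=J$.*

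We next describe what smooth metrics can do. Let $\rho_k$ be the generic rank of $f_k$. Let $a_k$ and $b_k$ be matrices of indeterminates of sizes $r_k\times\rho_k$ and $\rho_k\times r_{k-1}$, and write $t$ for all their entries. Put
$$D_k=\det(b_kf_ka_k),\qquad s_k=a_k\operatorname{adj}(b_kf_ka_k)\,b_k .$$
For $\mathfrak p\in\operatorname{Ass}M$ of codimension $q$, let $B=\mathcal O[t]_{\mathfrak p\mathcal O[t]}$ and define
$$Q^{\rm can}_{\mathfrak p}=\big\{[\phi]\in M:\ s_q\cdots s_1\phi\in(D_1,\dots,D_q)B^{r_q}+f_{q+1}B^{r_{q+1}}\big\}.\tag{3}$$

**Theorem B.**

1. *For every free resolution,*
$$\bigcap_h\operatorname{ann}R_h^{\mathfrak p}=Q^{\rm can}_{\mathfrak p},$$
*where $h$ runs over all smooth metrics. Constant metrics give the same intersection.*

2. *The modules $Q_{\mathfrak p}^{\rm can}$ form a minimal primary decomposition that does not depend on the resolution.*

3. *The length $e$ of $B/(D_1,\dots,D_q)$ is finite, and $\mathfrak p^eM\subset\operatorname{ann}R^{\mathfrak p}$ for all resolutions of $M$ and all smooth metrics. If the entries of each $f_k$ are polynomials of degree at most $d_k$, then $e\le\prod_{k=1}^q\rho_kd_k$.*

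Ortiz [O] defined a canonical primary decomposition by an extremal property. What is new in Theorem B is the formula (3) and its exact relation to residue currents.

**Corollary C.** *Smooth metrics, on arbitrary resolutions, produce every minimal primary decomposition of $M$ if and only if $M$ has no embedded primes.*

**Example.** Take $J=(z^2,zw)$ in two variables, with $f_1=(z^2,zw)$, $f_2=(w,-z)^T$ and $\mathfrak m=(z,w)$. Up to units of $B$ we have $D_1=z(\alpha z+\beta w)$ and $D_2=\gamma w-\delta z$, with $\alpha,\beta,\gamma,\delta$ indeterminates, and $s_2s_1$ is a unit. Hence $Q_{\mathfrak m}^{\rm can}=\mathfrak m^2/J$. So the decomposition $J=(z)\cap(z-w^2,w^3)$ comes from no smooth metric on any resolution. By Theorem A it comes from an admissible one.

## 2. Tools

We use the following facts about pseudomeromorphic (PM) and almost semi-meromorphic (ASM) currents, from [AW2, AW3].

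**(P1)** PM currents are closed under $\bar\partial$ and under multiplication by smooth forms. They have restrictions $\mathbf 1_VT$ to analytic sets. These commute with multiplication by smooth forms and satisfy $\mathbf 1_V\mathbf 1_W=\mathbf 1_{V\cap W}$. Moreover, $\mathbf 1_VT=T$ exactly when $\operatorname{supp}T\subset V$.

**(P2)** If a holomorphic function $g$ vanishes on the support of a PM current $T$, then $d\bar g\wedge T=0$. The *dimension principle* holds: a PM current of bidegree $(*,k)$ supported on an analytic set of codimension greater than $k$ is zero.

**(P3)** ASM currents form an algebra and are determined by their generic values. If $\alpha$ is ASM, then so is the generically defined form $\bar\partial\alpha$. For $T$ PM there is a PM product $\alpha T$. It is the usual product outside any analytic set off which $\alpha$ is smooth, and $\mathbf 1_V(\alpha T)=\alpha\mathbf 1_VT$. The minimal (Moore–Penrose) inverse $F^+$ of a holomorphic map of smooth Hermitian bundles is ASM, by [AW1, Lemma 2.1] and principalization.

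**(P4)** Let $G$ be a compact complex manifold and $\pi:X\times G\to X$ the projection. Then $\pi^*$ and $\pi_*$ preserve PM currents, and $\mathbf 1_V\pi_*=\pi_*\mathbf 1_{V\times G}$.

**(P5)** For a regular sequence $g_1,\dots,g_q$, the Coleff–Herrera product $\mu_q$ is given by $\mu_0=1$, $\mu_k=\bar\partial([1/g_k]\mu_{k-1})$. Its annihilator is $(g_1,\dots,g_q)$, by the duality theorem of Dickenstein–Sessa and Passare. If $\mathfrak P$ is a minimal prime of this ideal, then the annihilator of $\mathbf 1_{V(\mathfrak P)}\mu_q$ is its $\mathfrak P$-primary component [AW2, §§1–2].

For a prime $\mathfrak p$, let $\mathcal W^{\mathfrak p}$ be the set of PM germs $T$ with support and the SEP on $V(\mathfrak p)$. This means that $\mathbf 1_YT=T$ for analytic germs $Y\supset V(\mathfrak p)$, and $\mathbf 1_YT=0$ for all other $Y$. The sum of the $\mathcal W^{\mathfrak p}$ is direct: in a relation, apply $\mathbf 1_{V(\mathfrak p)}$ with $\mathfrak p$ maximal among the primes that occur. By (P3), $\mathcal W^{\mathfrak p}$ is stable under multiplication by ASM currents.

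A nonzero $T\in\mathcal W^{\mathfrak p}$ is killed by a power of $\mathfrak p$, since it has finite order. It is not killed by any $g\notin\mathfrak p$, since $gT=0$ would give $T=\mathbf 1_{\{g=0\}}T=0$. Thus **the kernel of a nonzero $\mathcal O$-linear map $M\to(\mathcal W^{\mathfrak p})^{\oplus m}$ is $\mathfrak p$-primary**, as in [AW2, §4].

Let $Z_k=\{\operatorname{rank}f_k<\rho_k\}$ for $k\ge1$. Then $Z_{k+1}\subset Z_k$ and $\operatorname{codim}Z_k\ge k$. The components of $Z_k$ of codimension $k$ are exactly the $V(\mathfrak p)$ with $\mathfrak p\in\operatorname{Ass}M$ of codimension $k$. Off $Z_k$ the complex is pointwise exact at $E_k$. See [E, §§20.3–20.4].

Finally we need a form of Cramer's rule. Let $f$ be a matrix of rank $\rho$ over a domain, and let $a,b$ be matrices such that $bfa$ has size $\rho\times\rho$. Then $D=\det(bfa)$ and $s=a\operatorname{adj}(bfa)b$ satisfy
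$$fsf=Df.\tag{4}$$
To see this, write $f=f'f''$ over the fraction field, with inner dimension $\rho$, and use $\operatorname{adj}(bf'f''a)=\operatorname{adj}(f''a)\operatorname{adj}(bf')$. If $D\ne0$, then $fs/D$ is the projection onto $\operatorname{im}f$ along $\ker b$. In particular, each $\rho$-minor $\Delta$ of $f$ has a *Cramer matrix* $s$ with $fsf=\Delta f$. If $\rho=0$ we take $D=1$ and $s=0$.

## 3. The decomposition for admissible metrics

A *system of inverses* is a sequence of $\operatorname{Hom}(E_{k-1},E_k)$-valued ASM functions $\sigma_k$ with $f_k\sigma_kf_k=f_k$, such that $\sigma_k$ is smooth off an analytic set $Y_k$ of codimension at least $k$. We may assume that $Y_k\supset Z_k\cup Y_{k+1}$. Define
$$T_0=I_{E_0},\qquad U_k=\sigma_kT_{k-1},\qquad T_k=\bar\partial U_k,\qquad R_k=T_k-f_{k+1}U_{k+1},$$
and $R=\sum_{k\ge0}R_k$. All products are ordinary matrix products. By the dimension principle, an identity between PM currents of bidegree $(0,k-1)$ need only be checked off $Y_k$. We use this repeatedly.

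**Lemma 1.** *If $k\ge1$ and $W$ is an $E_k$-valued PM $(0,k-1)$-current with $f_kW=0$, then $W=f_{k+1}(\sigma_{k+1}W)$.*

*Proof.* Off $Y_k$, the map $f_{k+1}\sigma_{k+1}$ is the identity on the subbundle $\ker f_k=\operatorname{im}f_{k+1}$. ∎

**Lemma 2.** *Let $\sigma$ and $\sigma'$ be systems of inverses.*

(a) *For $\phi\in E_0$, we have $R\phi=0$ if and only if $\phi\in\operatorname{im}f_1$.*

(b) *If $R'_j=R_j$ for $j<k$, then $T'_k-T_k=f_{k+1}S_k$ for a $\bar\partial$-closed PM current $S_k$.*

(c) *If $f_k\sigma'_k=f_k\sigma_k$ for all $k$, then $R'=R$.*

*Proof.* (a) Let $\phi=f_1S_0$ with $S_0$ holomorphic. Suppose inductively that $T_{k-1}\phi=f_kS_{k-1}$, with $S_{k-1}$ PM and $\bar\partial$-closed. Then $R_{k-1}\phi=(I-f_k\sigma_k)f_kS_{k-1}=0$. So Lemma 1 applies to $W=U_k\phi-S_{k-1}$, and
$$T_k\phi=\bar\partial W=f_{k+1}\bar\partial(\sigma_{k+1}W).$$
This continues the induction, and so $R\phi=0$.

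Conversely, if $R\phi=0$, then $f_1U_1\phi=\phi$ and $f_{k+1}U_{k+1}\phi=\bar\partial U_k\phi$. By descending induction we can solve $\bar\partial w_k=U_k\phi-f_{k+1}w_{k+1}$ locally for $k\ge2$. Then $U_1\phi-f_2w_2$ is holomorphic, and $f_1$ maps it to $\phi$.

(b) Take $S_0=0$. Given $S_{k-1}$, the current $W=U_k'-U_k-S_{k-1}$ satisfies $f_kW=R_{k-1}-R'_{k-1}=0$. By Lemma 1 we can take $S_k=\bar\partial(\sigma_{k+1}W)$.

(c) By induction and (b), $R_k'-R_k=(I-f_{k+1}\sigma_{k+1})f_{k+1}S_k=0$. ∎

Now fix admissible metrics. The set $Y_k=Z_k\cup\bigcup_{j\ge k-1}\Sigma_j$ is $k$-small, and the minimal inverse $\sigma_k$ of $f_k$ is smooth off $Y_k$.

To see that $\sigma_k$ is ASM, put $\tau_k=(A_{k-1}f_k)^+A_{k-1}$, using any smooth metric on $E_k$. Generically, $f_k\tau_k$ is the orthogonal projection onto $\operatorname{im}f_k$ for the admissible metric. Hence $\sigma_k=(I-f_{k+1}\tau_{k+1})\tau_k$, which is ASM by (P3).

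So $\sigma$ is a system of inverses, and its current $R$ is the one in Theorem A. Off $Y_k$ we have
$$\sigma_{k+1}\sigma_k=0,\qquad\sigma_kf_k\sigma_k=\sigma_k,\qquad f_{k+1}\sigma_{k+1}+\sigma_kf_k=I.\tag{5}$$

**Agreement with [AW1, AW2].** We claim that $U_k$ is the ASM extension of $\sigma_k\bar\partial\sigma_{k-1}\wedge\cdots\wedge\bar\partial\sigma_1$. Suppose that $U_k$ is ASM. Then $\sigma_{k+1}U_k=0$, so off $Y_{k+1}$ we have $U_{k+1}=-\bar\partial\sigma_{k+1}\wedge U_k$. The right side extends to an ASM current, which equals $U_{k+1}$ by the dimension principle. This proves the claim.

Thus for smooth metrics and torsion $M$, our $R_k$ is that of [AW1], up to a sign depending only on $k$. If $M$ is not torsion, the current of [AW1] is $R-R^{(0)}$, with the same signs. In [AW2] the symbol $R^{(0)}$ denotes a holomorphic map. It has the same annihilator as our $R^{(0)}$, namely the torsion submodule.

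**Proof of Theorem A(1).** Off $Y_k$, (5) gives $\sigma_kR_{k-1}=0$, and therefore
$$R_k=\sigma_kf_kT_k=\sigma_k\bar\partial(T_{k-1}-R_{k-1})=\bar\partial\sigma_k\wedge R_{k-1}.\tag{6}$$
This is the recursion used in [AW2]. Let $\alpha_k$ be the ASM extension of $\bar\partial\sigma_k$.

We show by induction that $R_k$ is a sum of currents $R_k^{\mathfrak p}\in\mathcal W^{\mathfrak p}$, over the associated primes of codimension at most $k$. The current $R_0=I-f_1\sigma_1$ lies in $\mathcal W^{(0)}$, and it vanishes if $(0)\notin\operatorname{Ass}M$.

For the inductive step, $\mathbf 1_{Y_k}$ kills $\mathcal W^{\mathfrak p}$ when $\operatorname{codim}\mathfrak p<k$, so it kills $\alpha_kR_{k-1}$. By (6), the dimension principle and the $k$-smallness of $Y_k$,
$$R_k=\alpha_kR_{k-1}+\mathbf 1_{Y_k}R_k=\sum_{\operatorname{codim}\mathfrak p<k}\alpha_kR_{k-1}^{\mathfrak p}+\sum_{\operatorname{codim}\mathfrak p=k}\mathbf 1_{V(\mathfrak p)}R_k,$$
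with both sums over associated primes. This proves the decomposition. It also shows that
$$R_q^{\mathfrak p}=\mathbf 1_{V(\mathfrak p)}R_q,\qquad\operatorname{ann}R^{\mathfrak p}=\operatorname{ann}R^{\mathfrak p}_q,\qquad q=\operatorname{codim}\mathfrak p.\tag{7}$$

The sum of the $\mathcal W^{\mathfrak p}$ is direct, so the decomposition is unique. By directness and Lemma 2(a), each $R^{\mathfrak p}$ is defined on $M$, and $\bigcap\operatorname{ann}R^{\mathfrak p}=0$. Each annihilator is either $\mathfrak p$-primary or equal to $M$. Every associated prime must occur in a primary decomposition, so none of them equals $M$ and none can be omitted. ∎

## 4. Every primary decomposition occurs

**Proof of Theorem A(2).** We use induction on the number of associated primes. If there is only one, take any resolution with smooth metrics. Then (1) is clear, and (2) is [LW2, Theorem 1.2]. That theorem states, for smooth metrics and a module whose support has pure codimension $q>0$, that the normalized trace of $df_1\cdots df_qR_q$ is the cycle of the module.

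Otherwise choose $\mathfrak r\in\operatorname{Ass}M$ of largest codimension, and put
$$M'=Q_{\mathfrak r},\qquad M''=M/Q_{\mathfrak r}.$$
The module $M'$ embeds in $\bigoplus_{\mathfrak p\ne\mathfrak r}M/Q_{\mathfrak p}$, and $M'_{\mathfrak p}=M_{\mathfrak p}$ for each associated prime $\mathfrak p\ne\mathfrak r$. So $\operatorname{Ass}M'=\operatorname{Ass}M\setminus\{\mathfrak r\}$, and the modules $Q_{\mathfrak p}\cap M'$ form a minimal primary decomposition of $M'$.

Let $(E',f')$, with metrics $|A_k'\cdot|$, be the resolution of $M'$ given by the induction hypothesis. Let $(E'',f'')$ be any free resolution of $M''$. The horseshoe lemma gives a resolution of $M$ with
$$E_k=E_k'\oplus E_k'',\qquad f_k=\begin{pmatrix}f_k'&c_k\\0&f_k''\end{pmatrix},\qquad f'_kc_{k+1}+c_kf''_{k+1}=0 .$$
We construct metrics for which the minimal inverses are also triangular.

*The metric on $E_k$.* Let $\Delta_1,\dots,\Delta_m$ be the minors of $f''_{k+1}$ whose size is its generic rank. Let $\kappa_1,\dots,\kappa_m$ be their Cramer matrices. Define
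$$\lambda_j:E_k\to E_k',\qquad\lambda_j(x,y)=\Delta_jx-c_{k+1}\kappa_jy,$$
and set
$$|(x,y)|^2=\sum_j|A_k'\lambda_j(x,y)|^2+|y|^2.\tag{8}$$
This metric is nondegenerate off $\Sigma_k'\cup Z''_{k+1}$. That set is $(k+1)$-small for $M$, because $\operatorname{Ass}M'$ and $\operatorname{Ass}M''$ are both contained in $\operatorname{Ass}M$. So the metrics (8) are admissible.

*Triangularity.* Work at a generic point, and put $\delta=\sum|\Delta_j|^2$. On $E_k'$ the metric (8) is $\delta$ times the old metric, so orthogonality within $E_k'$ is unchanged. The orthogonal projection $E_k\to E_k'$ is
$$P=\delta^{-1}\sum_j\bar\Delta_j\lambda_j .$$
We have
$$\lambda_jf_{k+1}(x,y)=\Delta_jf'_{k+1}x+c_{k+1}\big(\Delta_jy-\kappa_jf''_{k+1}y\big).$$
By (4), the vector in parentheses lies in $\ker f''_{k+1}=\operatorname{im}f''_{k+2}$. The map $c_{k+1}$ sends this space into $\operatorname{im}f'_{k+1}$. Hence $P(\operatorname{im}f_{k+1})\subset\operatorname{im}f'_{k+1}$.

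It follows that, for every $k\ge0$, a vector of $E_k'$ orthogonal to $\operatorname{im}f'_{k+1}$ is orthogonal to $\operatorname{im}f_{k+1}$. For $x\in E'_{k-1}$ we therefore get
$$x-f_k\sigma_k'x\perp\operatorname{im}f_k,\qquad\sigma'_kx\perp\operatorname{im}f_{k+1}=\ker f_k.$$
These two conditions say that $\sigma_kx=\sigma_k'x$. Thus
$$\sigma_k=\begin{pmatrix}\sigma_k'&*\\0&\sigma_k''\end{pmatrix},\qquad R=\begin{pmatrix}R'&*\\0&R''\end{pmatrix}.$$
Here $\sigma''$ is a system of inverses for $E''$, and $R''$ is its current.

*The annihilators.* By Lemma 2(a), the ideal $\operatorname{Ann}M''$ kills $R''$, so $R''$ is supported on $V(\mathfrak r)$. By the choice of $\mathfrak r$, we have $R^{\mathfrak r}=\mathbf 1_{V(\mathfrak r)}R$ and $\mathbf 1_{V(\mathfrak r)}R'=0$. Decomposing entry by entry gives
$$R^{\mathfrak r}=\begin{pmatrix}0&*\\0&R''\end{pmatrix},\qquad R^{\mathfrak p}=\begin{pmatrix}R'^{\,\mathfrak p}&*\\0&0\end{pmatrix}\quad(\mathfrak p\ne\mathfrak r).\tag{9}$$
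The first column of $R^{\mathfrak r}$ shows that $M'\subset\operatorname{ann}R^{\mathfrak r}$. Its second row and Lemma 2(a) give the reverse inclusion. So $\operatorname{ann}R^{\mathfrak r}=Q_{\mathfrak r}$.

For $\mathfrak p\ne\mathfrak r$, (9) gives $M'\cap\operatorname{ann}R^{\mathfrak p}=M'\cap Q_{\mathfrak p}$. Since $M'_{\mathfrak p}=M_{\mathfrak p}$, the $\mathfrak p$-primary modules $\operatorname{ann}R^{\mathfrak p}$ and $Q_{\mathfrak p}$ have the same localization at $\mathfrak p$. They are therefore equal. This proves (1).

*The trace formula.* Only the diagonal blocks contribute to the trace in (2). For $\mathfrak p\ne\mathfrak r$, the formula follows from (9) and the induction hypothesis.

For $\mathfrak r$, let $q=\operatorname{codim}\mathfrak r$, and let $\widetilde R$ be the current of $E''$ for some smooth metrics. By [LW2, Theorem 1.2], it suffices to show that $H=R_q''-\widetilde R_q$ contributes nothing to the trace.

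Both $R''_j$ and $\widetilde R_j$ vanish for $j<q$, by the dimension principle. By Lemma 2(b), $H$ is $f''_{q+1}$ times a PM current. Hence $H=f''_{q+1}S$ with $S=\sigma''_{q+1}H$, and $Sf_1''=0$ by Lemma 2(a). As in [LW1], we use $df''_k\,f''_{k+1}=-f''_k\,df''_{k+1}$ and cyclicity of the trace:
$$\operatorname{tr}(df''_1\cdots df''_q\,f''_{q+1}S)=\pm\operatorname{tr}(df''_2\cdots df''_{q+1}\,Sf_1'')=0.\qquad∎$$

**Proof of Theorem A(3).** Start with a resolution satisfying (1). Add a trivial complex $\mathcal O^m\xrightarrow{I}\mathcal O^m$ in degrees $1,0$ as an orthogonal summand. This does not change the annihilators. For $m$ large we may write $E_0=\mathcal O^r\oplus\mathcal O^l$, where the augmentation is the given map on $\mathcal O^r$ and is zero on $\mathcal O^l$.

Replace $E_0$ by $\mathcal O^r$, and $E_1$ by the free direct summand $f_1^{-1}(\mathcal O^r)$. This subcomplex is a resolution of $M$, and the restricted metrics are admissible.

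Since $M$ is torsion, $f_1\sigma_1=I$ generically, so $\sigma_1$ maps $\mathcal O^r$ into $f_1^{-1}(\mathcal O^r)$. The new minimal inverses are therefore the restrictions of the old ones, and the new current is $R|_{\mathcal O^r}$. ∎

## 5. Smooth metrics

### A Crofton formula

Take two families $h,h'$ of smooth metrics. Let $\sigma_k$ be the minimal inverse of
$$f_k:(E_k,h_k')\to(E_{k-1},h_{k-1}).$$
This is a system of inverses with $Y_k=Z_k$. Since $f_k\sigma_k$ depends only on $h$, Lemma 2(c) shows that **its current is $R_h$, whatever $h'$ is**.

Let $G_k$ be the product of the two Grassmannians that parametrize the column span of $a_k$ in $E_k$ and the row span of $b_k$ in $E_{k-1}^*$. On $X\times G_k$, both $D_k$ and $s_k$ take values in the Plücker line bundle. This bundle inherits a metric from $h_k'$ and $h_{k-1}$.

Let $\Omega_k$ be the $(\dim G_k)$-th power of its Chern form, normalized to have fibre integral $1$. It is closed. On each fibre it restricts to the probability measure that is invariant under the two unitary groups.

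On $X\times G_1\times\dots\times G_k$, the set $\{D_1=\dots=D_k=0\}$ is empty or has codimension $k$. Indeed, let $W$ be a component of the preceding zero set, so that $\operatorname{codim}W=k-1$. If $D_k$ vanished on $W\times G_k$, then $W$ would lie over $Z_k$. This is impossible because $\operatorname{codim}Z_k\ge k$. Let $\mu_k$ be the Coleff–Herrera product of $D_1,\dots,D_k$.

**Proposition 3.** *With $\pi$ the projection to $X$,*
$$T_k=\pi_*\big(s_k\cdots s_1\,\mu_k\wedge\Omega_1\wedge\dots\wedge\Omega_k\big).$$

The first step of the proof is a continuous version of the known expression of the Moore–Penrose inverse as a mean of inverses of submatrices [B]. Averaging over generic choices is also used, for Lelong currents, in [ASWY].

*Proof.* We first show that, for $x\notin Z_k$,
$$\int_{\{x\}\times G_k}\frac{s_k}{D_k}\,\Omega_k=\sigma_k(x).\tag{10}$$
Choose bases in which $f_k(x)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$ and both block decompositions are orthogonal. On the big cell, where $a_k=\binom I\alpha$ and $b_k=(I\ \ \beta)$, we have
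$$\frac{s_k}{D_k}=\begin{pmatrix}I&\beta\\\alpha&\alpha\beta\end{pmatrix}.$$
This is integrable, because $1/|\det|$ is locally integrable on complex square matrices. (Write $|\det|$ as the product of the distances from each column to the span of the previous ones, and integrate one column at a time.) The measure is invariant under $\alpha\mapsto-\alpha$ and under $\beta\mapsto-\beta$. So the mean is $\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)=\sigma_k(x)$, which proves (10).

The proposition is trivial for $k=0$. Assume it for $k-1$. We claim that
$$U_k=\pi_*\big(s_k\cdots s_1\,[1/D_k]\,\mu_{k-1}\wedge\Omega_1\wedge\dots\wedge\Omega_k\big).\tag{11}$$
Both sides are PM of bidegree $(0,k-1)$, so it suffices to check this locally off $Z_k$.

There we can choose holomorphic frames in which $f_k$ is constant, and use them to reparametrize the factor $G_k$. In these frames $s_k/D_k$ depends only on the $G_k$ variable. Its principal value product with $\mu_{k-1}$ is then a tensor product, and we may integrate over $G_k$ first. The other factors contain no differentials of the $G_k$ variables, so only the fibre component of $\Omega_k$ contributes. By (10) and the induction hypothesis, the result is $\sigma_kT_{k-1}$.

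This proves (11). Applying $\bar\partial$ gives the proposition. ∎

### An injectivity lemma

Fix $\mathfrak p\in\operatorname{Ass}M$ of codimension $q\ge1$. Put $G=G_1\times\dots\times G_q$ and $\Omega=\Omega_1\wedge\dots\wedge\Omega_q$. The connected group $\Gamma=\prod_{k\le q}(GL_{r_k}\times GL_{r_{k-1}})$ acts on $G$. Let $\nu$ be the form $\Omega$ of the standard metrics. As $(h,h')$ runs over the constant metrics, $\Omega$ runs over all the forms $g_*\nu$ with $g\in\Gamma$.

The next lemma is a case of the injectivity of the Poisson transform. We include a direct proof.

**Lemma 4.** *Let $c$ be a distribution on $G$, acting on forms of top degree. If $c(g_*\nu)=0$ for all $g\in\Gamma$, then $c=0$.*

*Proof.* The unitary subgroup $K\subset\Gamma$ acts transitively on $G$. Convolution with smooth functions on $K$ preserves the hypothesis and approximates $c$ by smooth functions. So we may assume that $c$ is smooth.

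Given $t_0\in G$, let $g_m$ be multiplication by $m$ on the subspaces that make up $t_0$, and the identity on chosen complements. Then $g_mt\to t_0$ for almost every $t$. By dominated convergence, $c(t_0)=\lim c(g_{m*}\nu)=0$. ∎

### Proof of Theorem B(1)

For $\mathfrak p=(0)$, both sides are the torsion submodule. So let $q\ge1$ and $V=V(\mathfrak p)$.

Since $\operatorname{codim}Z_{q+1}>q$, some $\rho_{q+1}$-minor $\Delta$ of $f_{q+1}$ is not in $\mathfrak p$. Let $\kappa$ be its Cramer matrix, and put $\xi=\Delta I-f_{q+1}\kappa$. For $\phi\in E_0$ define
$$\Theta=\xi\,s_q\cdots s_1\phi\;\mathbf 1_{V\times G}\,\mu_q .$$

**Step 1: $R_h^{\mathfrak p}\phi=0$ if and only if $\pi_*(\Theta\wedge\Omega)=0$ near $0$.**

Where $\Delta\ne0$, both $\xi/\Delta$ and $I-f_{q+1}\sigma_{q+1}$ are smooth projections with kernel $\operatorname{im}f_{q+1}$. The set $V\cap\{\Delta=0\}$ has codimension greater than $q$. By (7) and the dimension principle, $R_h^{\mathfrak p}\phi=0$ is therefore equivalent to $\xi\,\mathbf 1_VT_q\phi=0$. By Proposition 3 and (P4), this last current is $\pi_*(\Theta\wedge\Omega)$.

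**Step 2: $\phi$ satisfies (3) if and only if $\Theta=0$ near $\{0\}\times G$.**

Since $\Delta$ is a unit in $B$, condition (3) says that the entries of $\xi s_q\cdots s_1\phi$ lie in $(D_1,\dots,D_q)B$.

The space of full rank matrices $t$ is locally the product of $G$ with a manifold, so we may test the vanishing of $\Theta$ there. Let $\mathcal A$ be the analytic local ring at any point $(0,t_0)$ with $t_0$ of full rank.

The ideal $\mathfrak P=\mathfrak p\mathcal A$ is prime of codimension $q$. It contains $D_1,\dots,D_q$, because $V\subset Z_q\subset\dots\subset Z_1$. So it is a minimal prime of this complete intersection. By (P5), the germ of $\Theta$ vanishes if and only if the entries of $\xi s_q\cdots s_1\phi$ lie in $(D_1,\dots,D_q)\mathcal A_{\mathfrak P}$.

The map $\mathcal O[t]\to\mathcal A$ is flat, and $\mathfrak P$ contracts to $\mathfrak p\mathcal O[t]$. So $B\to\mathcal A_{\mathfrak P}$ is faithfully flat. The two membership conditions are therefore equivalent, for each $t_0$.

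Steps 1 and 2 give $Q_{\mathfrak p}^{\rm can}\subset\operatorname{ann}R_h^{\mathfrak p}$ for every smooth $h$.

**Step 3: the converse.**

Suppose that $R_h^{\mathfrak p}\phi=0$ for all constant $h$. Since $h'$ is arbitrary, Step 1 shows that for each $g\in\Gamma$ the current $\pi_*(\Theta\wedge g_*\nu)$ vanishes on some neighbourhood of $0$.

We first make this neighbourhood independent of $g$. Let $(X_m)$ be a countable neighbourhood basis at $0$. The sets of $g$ for which the current vanishes on $X_m$ are closed, and they cover $\Gamma$. By Baire's theorem, one of them has an interior point. Fix this $m$.

For a test form $\eta$ on $X_m$, the function $g\mapsto\langle\Theta,\eta\wedge g_*\nu\rangle$ is real analytic. This holds because the density of $g_*\nu$ is real analytic on $\Gamma\times G$ and $G$ is compact. The function vanishes on an open set, hence on all of $\Gamma$.

By Lemma 4, $\langle\Theta,\eta\wedge\omega\rangle=0$ for all such $\eta$ and all top degree forms $\omega$ on $G$. So the component of $\Theta$ that contains no differentials of the $G$ variables vanishes on $X_m\times G$.

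Near a regular point of $V$, write $V=\{w_1=\dots=w_q=0\}$ in local coordinates. By (P2), $d\bar w_j\wedge\Theta=0$ for all $j$. Since $\Theta$ has bidegree $(0,q)$, it is a multiple of $d\bar w_1\wedge\dots\wedge d\bar w_q$ there, so it equals the component just shown to vanish. Hence $\Theta$ is supported on $V_{\rm sing}\times G$, and $\Theta=0$ by the dimension principle. Step 2 now gives $[\phi]\in Q_{\mathfrak p}^{\rm can}$. ∎

## 6. The canonical decomposition

Put $C_k=(\operatorname{coker}f_{k+1})\otimes B$. By (4) and the flatness of $B$, the map $s_kf_k-D_k$ takes values in $\operatorname{im}f_{k+1}$. So $s_k$ induces a map
$$\theta_k:C_{k-1}\to C_k/D_kC_k,$$
and $Q_{\mathfrak p}^{\rm can}$ is the kernel of the composite
$$\theta=\theta_q\cdots\theta_1:\ M\to C_q/(D_1,\dots,D_q)C_q.$$
Since $f_k$ is injective on $C_k$, the map $\theta_k$ is determined by $D_k$ and $f_ks_k$.

**Proof of Theorem B(2).** By Step 2 above, $B/(D_1,\dots,D_q)$ has finite length $e$. So $\mathfrak p^e$ kills $M/Q_{\mathfrak p}^{\rm can}$, and elements outside $\mathfrak p$ act injectively on it. Also $Q_{\mathfrak p}^{\rm can}\subset\operatorname{ann}R_h^{\mathfrak p}\ne M$. Hence the $Q_{\mathfrak p}^{\rm can}$ are $\mathfrak p$-primary and have intersection $0$. They therefore form a minimal primary decomposition.

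By Theorem B(1), isomorphic resolutions give the same modules. Every resolution is isomorphic to the sum of a minimal one and trivial complexes [E, Theorem 20.2]. So it suffices to compare $E$ with
$$\widetilde E=E\oplus(\mathcal O\xrightarrow{1}\mathcal O),$$
where the new summand lies in degrees $j+1$ and $j$. Orthogonal sum metrics and Theorem B(1) give $\widetilde Q_{\mathfrak p}^{\rm can}\subset Q_{\mathfrak p}^{\rm can}$.

For the reverse inclusion, work over the ring $\widetilde B$ of $\widetilde E$, with its matrices of indeterminates $\tilde a_k,\tilde b_k$. Two kinds of operation leave $\ker\tilde\theta$ unchanged:

- invertible row operations on $\tilde b_k$ and column operations on $\tilde a_k$, which multiply $\tilde s_k$ and $\widetilde D_k$ by a unit;
- the substitution $\tilde a_k\mapsto g_k\tilde a_k$, $\tilde b_k\mapsto\tilde b_kg_{k-1}^{-1}$, where $g$ is an automorphism of the complex $\widetilde E\otimes\widetilde B$ that induces the identity on $M\otimes\widetilde B$.

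Call a family of matrices over $\widetilde B$ *generic* if the residues of all its entries are algebraically independent over $\operatorname{Frac}(\mathcal O/\mathfrak p)$.

Using its last entry as pivot, row reduce $\tilde b_{j+1}$ to $\left(\begin{smallmatrix}b_{j+1}&0\\\ell&1\end{smallmatrix}\right)$. Write $\tilde b_{j+2}=(\beta\ \ \gamma)$, with $\gamma$ the last column, and put $b_{j+2}=\beta-\gamma\ell f_{j+1}$. Put $b_k=\tilde b_k$ for all other $k$.

The family $(b_k)$ is generic, because it consists of blocks of indeterminates translated by functions of the remaining indeterminates. In particular $b_{j+2}$ is surjective. Choose $v$, depending only on $\tilde b$, with $b_{j+2}v=\gamma$.

Now apply in turn the two automorphisms given in degrees $j+1$ and $j$ by
$$(y,c)\mapsto(y,\ c+\ell f_{j+1}y),\qquad(x,c)\mapsto(x,\ c+\ell x),$$
and
$$(y,c)\mapsto(y+cv,\ c),\qquad(x,c)\mapsto(x+cf_{j+1}v,\ c).$$
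Both are the identity in all other degrees. After one more row operation we have
$$\tilde b_{j+1}=\begin{pmatrix}b_{j+1}&0\\0&1\end{pmatrix},\qquad\tilde b_{j+2}=(b_{j+2}\ \ 0).$$

These automorphisms change the $\tilde a_k$ by an invertible linear substitution that depends only on $\tilde b$. So the entries of the $\tilde a_k$ remain algebraically independent over the residue field generated by $\tilde b$. Column reduce $\tilde a_{j+1}$ to $\left(\begin{smallmatrix}a_{j+1}&*\\0&1\end{smallmatrix}\right)$. If $j\ge1$, write $\tilde a_j=\binom{a_j}{*}$. Put $a_k=\tilde a_k$ for all other $k$.

The family $(a_k,b_k)$ is generic, so it defines an $\mathcal O$-algebra map $B\to\widetilde B$. The block forms show that $\widetilde D_k=D_k$. By the description of $fs/D$ following (4), they also show that $\tilde f_k\tilde s_k$ restricts to $f_ks_k$ on $E_{k-1}$. Hence $\tilde\theta_k$ restricts to $\theta_k\otimes\widetilde B$ on $C_{k-1}\otimes_B\widetilde B$. Thus $\theta\phi=0$ implies $\tilde\theta\phi=0$, which is the reverse inclusion. ∎

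**Proof of Theorem B(3).** We saw that $\mathfrak p^eM\subset Q_{\mathfrak p}^{\rm can}$. The first assertion now follows from parts (1) and (2).

Suppose that the $f_k$ are polynomial, and let $q\ge1$; the case $q=0$ is trivial. Then $V(\mathfrak p)$ is a component of the germ of the algebraic set $Z_q$. So it is a branch of $V(\mathfrak p_0)$, where $\mathfrak p_0=\mathfrak p\cap\mathbb C[z]$.

The ideal $\mathfrak p_0\mathcal O$ is radical, so $\mathfrak p_0$ generates the maximal ideal of $B$. The flat local map $\mathbb C(t)[z]_{\mathfrak p_0\mathbb C(t)[z]}\to B$ therefore preserves lengths. Since $\deg_zD_k\le\rho_kd_k$, Bézout's inequality over $\mathbb C(t)$ gives $e\le\prod\rho_kd_k$. ∎

**Proof of Corollary C.** If there are no embedded primes, the minimal primary decomposition is unique, and every smooth metric produces it.

Suppose that $\mathfrak p$ is embedded. Then $M_{\mathfrak p}$ has infinite length. Take any minimal primary decomposition, and replace $Q_{\mathfrak p}$ by
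$$Q_{\mathfrak p}\cap\ker\big(M\to M_{\mathfrak p}/\mathfrak p^mM_{\mathfrak p}\big).$$
This gives another minimal primary decomposition. The colength at $\mathfrak p$ of its $\mathfrak p$-component tends to infinity with $m$. For large $m$ that component does not contain $Q_{\mathfrak p}^{\rm can}$. By Theorem B, no smooth metric on any resolution produces it. ∎
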